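\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large A BPS inequality for tachyon condensation at one loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We study the annulus amplitude of boundary superstring field theory for tachyon profiles that turn unstable D-branes into a BPS brane of codimension $p$. For $p\le 4$ we show that the sum over spin structures is non-negative at every value of the modulus. In the regularized theory this holds for any monotonic profile, linear or not, and for any metric on the two boundaries. For linear profiles we remove the regulator and find that the amplitude is strictly positive until the BPS point is reached. The inequality fails for $p=5$. It implies that the open string tachyon is present at all finite couplings, which corrects an earlier claim. We also determine the one loop action near the BPS point, both with a cutoff and after the Fischler-Susskind subtraction.
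\end{abstract}
\newpage
\setcounter{page}{1}

\section{Introduction}

The decay of an unstable D-brane to a stable brane of lower dimension is one of the few off-shell processes in string theory that can be followed exactly. In boundary string field theory (BSFT) \cite{witten,GS,KMM1} it is a boundary renormalization group flow. For the superstring the classical action is the partition function on the disk. For a linear tachyon profile this action decreases along the flow and ends at the tension of a BPS brane \cite{KMM2}. It is natural to ask how much of this picture survives at one loop.

The annulus amplitude has been computed for constant and Gaussian boundary interactions by several groups \cite{VY,BK,APS,AO,NY}. These interactions are not conformal, so the answer depends on the lengths assigned to the two boundaries, and there is no agreement on how to assign them. The cylinder was used in \cite{BK}, the flat annulus in \cite{APS,NY}, and a length growing with the open string time in \cite{AO}. In \cite{CKL} it was argued that one should use closed string factorization instead. Statements that do not depend on the lengths are therefore of particular interest.

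The work closest to ours is that of Nemeschansky and Yasnov \cite{NY}. For the profile $T=\sqrt u X$ they cancelled the tadpole by the Fischler-Susskind (FS) mechanism \cite{FS}. They observed that the one loop term vanishes if $u\to\infty$ is taken under the integral, and they found a special cancellation in codimension four. They estimated the open string limit by an expansion in $u$ and concluded that the NS tachyon disappears at $u=3$, while a tachyon appears in the R sector. In \cite{APS,NY} the amplitude is a difference of three infinite products. As far as we know, its sign has been determined only in limiting cases.

We will show that the sign is fixed. In codimension $p\le4$ the NS sector dominates the sum of the other two, for every modulus, every choice of boundary metric and every monotonic profile. The result is Eq.~(\ref{main}), and its range of $p$ cannot be enlarged to include $p=5$. We then draw two consequences for linear profiles. The BPS brane is the strict minimum of the one loop corrected action with cutoffs, and the open string tachyon never disappears at finite coupling. We also compute the large $u$ behavior of the action for both orders of limits considered in \cite{NY}.

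The tools are borrowed from other subjects. The fermions of each direction form the Ising model in a boundary magnetic field, whose partition function for constant fields is known \cite{Chatterjee,CSS}. We double this system and expand it in a gas of alternating charges, as Anderson and Yuval did for the Kondo problem \cite{AY}. The sum over spin structures is then done with the identity that is used for branes at angles \cite{Polchinski}. The new step is to show that the expansion has positive weights that are the same in all spin structures.

Our assumptions are the following. As in \cite{APS,NY}, we take the one loop term of the action to be the annulus partition function, with the ghost factor and the measure of the conformal theory. Space-time is flat and Euclidean, the gauge fields vanish, and each component of the tachyon depends on its own coordinate. For nonlinear profiles, or metrics that vary along the boundary, we work with a world sheet cutoff for which the bosonic measure is positive. We do not construct the continuum limit in that case. For linear profiles and uniform metrics all results hold in the continuum. Finally, the inequality concerns the integrand. It carries over to the integral over the modulus with cutoffs, but not to subtracted or analytically continued integrals.

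\section{Superstrings on the annulus}

We use coordinates in which the world sheet is a cylinder of circumference $2\pi$ and length $\ell=-\ln a$, with angle $\tau$. The line elements on the two boundaries are $ds=\rho_b(\tau)d\tau$, $b=1,2$, and they may depend on $a$. The flat annulus has $\rho_1=1$ and $\rho_2=a$.

Consider the unstable system of D9-branes that decays to a BPS D$(9-p)$-brane, with $1\le p\le7$. It has $p$ fermions $\eta^I$ on each boundary, and the boundary interaction is \cite{KMM2,NY}
\begin{equation}
S_{bndry}=\sum_{b}\sum_{I=1}^p\oint\frac{ds}{2\pi}\left(\frac{(T^I)^2}{2\alpha'}-\eta^I\frac{d\eta^I}{ds}-\psi^I\eta^I\frac{dT^I}{dX^I}\right),\qquad T^I=T^I(X^I).
\end{equation}
We call the profile monotonic if $dT^I/dX^I\ge0$ for all $I$. Since $\psi$ has weight $1/2$ and $\eta$ has weight zero, the fermions feel the profile and the metric only through
\begin{equation}
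h^I_b(\tau)=\sqrt{\rho_b(\tau)}\,\frac{dT^I}{dX^I}\ \ge 0 .
\end{equation}

For a linear profile and $\tau$-independent $\rho_b$ the squares $(h^I_b)^2$ are positive constants. We call them $u_I$ on the first boundary and $v_I$ on the second. On the flat annulus $v_I=au_I$. Let us recall the partition function in this case. Throughout, $n$ runs over positive integers and $s$ over positive half integers. Define
\begin{equation}
\Pi=\prod_n(1-a^{2n}),\qquad G(u)=\frac{\sqrt u\,\Gamma(u)}{\Gamma(u+\frac12)},\qquad g_r=\frac{(u-r)(v-r)}{(u+r)(v+r)} .
\end{equation}
The function $G$ is the disk partition function, normalized to $G(\infty)=1$. One direction contributes a bosonic factor
\begin{equation}
{\cal B}=\Big(\ell+\frac1u+\frac1v\Big)^{-1/2}\prod_n(1-a^{2n}g_n)^{-1}
\end{equation}
and one of the fermionic factors
\begin{equation}
\label{phi}
\varphi_{3,4}=G(u)G(v)\prod_s(1\pm a^{2s}g_s),\qquad \varphi_2=\sqrt2\,a^{1/8}\prod_n(1+a^{2n}g_n).
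\end{equation}
The labels $3$, $4$, $2$ refer to the NS, R and $(-1)^F$NS sectors of the open string. Up to a positive constant the one loop partition function is $Z=\int\frac{da}{a}\,{\cal I}$, where \cite{APS,NY}
\begin{equation}
\label{I}
{\cal I}=\frac{\Pi^{p-8}}{a}\prod_{I=1}^p{\cal B}^I\left(\prod_{I=1}^8\varphi_3^I-\prod_{I=1}^8\varphi_4^I-\prod_{I=1}^8\varphi_2^I\right).
\end{equation}
For $I>p$ one sets $G=1$ and $g_r=1$ in (\ref{phi}). The fourth spin structure vanishes because of the fermion zero modes in these directions. A Dirichlet direction of the initial brane would only multiply ${\cal I}$ by a constant times $\ell^{-1/2}$.

Our theta functions are
\begin{equation}
\theta_3(z)=\sum_{Q\in\mathbb Z}a^{Q^2}e^{2iQz},\qquad \theta_2(z)=\sum_{Q\in\mathbb Z+1/2}a^{Q^2}e^{2iQz},
\end{equation}
with $\theta_4(z)=\theta_3(z+\pi/2)$ and $\theta_1(z)=\theta_2(z-\pi/2)$. An omitted argument is zero. Then $\varphi^I_\nu=(\theta_\nu/\Pi)^{1/2}$ for $I>p$. We also use
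\begin{equation}
k=\theta_2^2/\theta_3^2,\qquad k'=\theta_4^2/\theta_3^2,\qquad k^2+k'^2=1 .
\end{equation}
The last relation is Jacobi's identity. It makes ${\cal I}$ vanish at the BPS point $u_I=v_I=\infty$.

\section{Sum over spin structures}

We now return to a general monotonic profile. Let us fix the boundary values of the bosons and look at one direction $I\le p$. The integral over $\psi^I$ and $\eta^I$ is a Pfaffian. Its square is the partition function of a complex fermion $\psi$ coupled to a complex fermion $\eta$ on each boundary.

Put $x=\tau/2$ on the first boundary and $x=\tau/2+i\ell/2$ on the second. Let $\vartheta(x)$ stand for $\theta_2(x)$ or for $\theta_3(x+\zeta)$ with real $\zeta$. This covers our three spin structures. The free $\psi$ has a partition function proportional to $\vartheta(0)$, and its propagator between boundary points is the Szeg\H{o} kernel
\begin{equation}
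S(x)=\frac{\theta_1'\,\vartheta(x)}{\vartheta(0)\,\theta_1(x)},\qquad S(x+\pi)=\sigma S(x).
\end{equation}
Here $\sigma=1$ for $\theta_2$ and $\sigma=-1$ for $\theta_3$. The fermion $\eta$ has the same periodicity as $\psi$. Integrating over $\psi$ and then over $\eta$ gives $\vartheta(0)\det(\partial_\tau+hSh)$, with suitably normalized fields.

To regularize the determinant we place $\bar\eta$ and $\eta$ on the interlaced points
\begin{equation}
x_j=\frac{\pi j}{N},\qquad y_j=\frac{\pi(j-\frac12)}{N},\qquad j=1,\dots,N,
\end{equation}
of the first boundary, and on the same points shifted by $i\ell/2$ on the second. We take $N$ even. Thus
\begin{equation}
\label{D}
D[\vartheta]=\vartheta(0)\det(\partial+M),\qquad M_{jl}=\frac1N\,h(x_j)\,S(x_j-y_l)\,h(y_l),
\end{equation}
where the rows and columns run over both boundaries. The matrix $\partial$ acts on each boundary separately, and its nonzero entries are
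\begin{equation}
\partial_{jj}=\frac N{2\pi},\qquad \partial_{j,j+1}=-\frac N{2\pi},\qquad \partial_{N1}=-\sigma\frac N{2\pi}.
\end{equation}
The zero modes of $\eta$ in the R-R sector are included and need no special treatment. We write $D_\nu=D[\theta_\nu]$. In Appendix B we show that for constant $h$
\begin{equation}
\label{limit}
D_3:D_4:|D_2|\ \longrightarrow\ \varphi_3^2:\varphi_4^2:\varphi_2^2\qquad (N\to\infty).
\end{equation}
So the regularization reproduces (\ref{phi}), including the relative normalization of the sectors.

In Appendix A we expand (\ref{D}) in powers of $M$. Each term is a non-negative weight, independent of $\vartheta$, times $\vartheta(z)$ at a real point $z$. In other words,
\begin{equation}
\label{mix}
D[\vartheta]=W\int d\mu(z)\,\vartheta(z),
\end{equation}
where $W>0$, $\mu$ is a probability measure on $[0,2\pi]$, and neither depends on $\vartheta$. The function $\theta_\nu(z)$ is the fermionic partition function of two branes at a relative angle $z$. As far as the fermions are concerned, the off-shell background is an ensemble of branes at real angles.

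Riemann's identity \cite{Mumford} gives
\begin{equation}
\theta_3^2\theta_3(z)\theta_3(z')-\theta_4^2\theta_4(z)\theta_4(z')-\theta_2^2\theta_2(z)\theta_2(z')=2\,\theta_1\Big(\frac{z+z'}2\Big)^2\theta_1\Big(\frac{z-z'}2\Big)^2 .
\end{equation}
We integrate this over $z$ and $z'$ with the measure $\mu$. Since $\theta_3(z)>0$ on the real axis, $D_3$ is positive and we can define
\begin{equation}
\beta=\left(\frac{\theta_3D_2}{\theta_2D_3}\right)^2,\qquad \gamma=\left(\frac{\theta_3D_4}{\theta_4D_3}\right)^2 .
\end{equation}
The result is
\begin{equation}
\label{P}
P\equiv1-k^2\beta-k'^2\gamma=\frac{2\int d\mu(z)\,d\mu(z')\,\theta_1(\frac{z+z'}2)^2\,\theta_1(\frac{z-z'}2)^2}{\big(\theta_3\int d\mu(z)\,\theta_3(z)\big)^2}\ \ge0 .
\end{equation}

It remains to put the eight directions together. Up to a positive factor common to all sectors, a direction $I\le p$ contributes $\pm|D^I_\nu|^{1/2}$ and a direction $I>p$ contributes $\theta_\nu^{1/2}$. For $\nu=3$ the sign is plus, because $D_3$ stays positive when $h$ is scaled to zero. The NS term ${\cal I}_{NS}$ is therefore positive. Relative to it the other two terms have absolute values
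\begin{equation}
k^2\prod_{I\le p}\beta_I^{1/4}\qquad\mbox{and}\qquad k'^2\prod_{I\le p}\gamma_I^{1/4}.
\end{equation}
Now let $p\le4$ and set $\beta_I=\gamma_I=1$ for $p<I\le4$. Each product is then the geometric mean of four numbers, and it does not exceed their arithmetic mean. Using (\ref{P}) and $k^2+k'^2=1$ we arrive at
\begin{equation}
\label{main}
{\cal I}\ \ge\ \frac14\,{\cal I}_{NS}\sum_{I=1}^pP_I\ \ge\ 0\qquad\quad(p\le4).
\end{equation}

This is our main result. It holds for every $a$, every $N$ and all non-negative functions $h^I_b(\tau)$. The bosons are weighted by a positive measure, so the inequality survives the integration over $X$. The one loop integrand is thus non-negative for every monotonic profile and every boundary metric.

For linear profiles we can let $N\to\infty$ by (\ref{limit}). In Appendix B we show that (\ref{P}) then holds with a limiting measure $\mu$ that has no atoms. The numerator of (\ref{P}) vanishes only on the lines $z'=\pm z$ mod $2\pi$, which have measure zero. Hence the function (\ref{I}) satisfies
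\begin{equation}
\label{strict}
{\cal I}>0\qquad\mbox{for}\quad 1\le p\le4,\quad 0<a<1,\quad 0<u_I,v_I<\infty .
\end{equation}

\section{Tadpole divergence and codimension four}

On the flat annulus $v_I=au_I$ goes to zero with $a$. In this limit ${\cal B}\to0$ and ${\cal B}\,G(v)\to\pi^{-1/2}$, so the R-R term drops out. The closed string tachyon cancels between $\varphi_3$ and $\varphi_4$, and the massless states leave
\begin{equation}
\label{C}
C(u)=\lim_{a\to0}{\cal I}=2\prod_{I=1}^p\frac{G(u_I)}{\sqrt\pi}\left(8-2p+\sum_{I=1}^p\frac2{1+2u_I}\right).
\end{equation}
With a cutoff $a>1/\Lambda$ the partition function diverges as $C(u)\ln\Lambda$. This is the divergence that was cancelled in \cite{NY} by a dilaton vertex operator on the disk.

For $p\le4$ the coefficient $C$ is positive, as it must be. For $p=5,6,7$ it is negative when the $u_I$ are large, and then ${\cal I}<0$ at small $a$. The restriction $p\le4$ in (\ref{main}) is therefore necessary.

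This also puts the special role of codimension four in a wider setting. When one boundary has reached the Dirichlet condition and the other is still Neumann, the amplitude is that of two branes with $p$ mixed directions. These attract for $p<4$, are mutually BPS for $p=4$ and repel for $p>4$. Eq.~(\ref{strict}) says that for $p\le4$ no intermediate point of the flow, and no massive closed string exchange, can produce the repulsive sign.

\section{The open string tachyon}

To study $a\to1$ we need the linear profile in the open string channel. Let
\begin{equation}
\Phi(\omega)=\omega\ell+\arctan\frac\omega u+\arctan\frac\omega v ,
\end{equation}
and define frequencies $\omega_j$ by $\Phi(\omega_j)=j\pi/2$, $j=1,2,\dots$. Put
\begin{equation}
\label{Delta}
q_j=e^{-2\pi\omega_j},\qquad \Delta=\frac1{2\pi}\int_0^\infty dr\,\ln\frac{1+a^{2r}g_r}{1-a^{2r}g_r}.
\end{equation}
These are the frequencies and the Casimir energy known from the Ising strip \cite{Chatterjee,CSS} and from the quantization of the open string \cite{BK,APS}. We need the exact relation between the two channels with all constants, and we derive it in Appendix C:
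\begin{align}
a^{-1/8}{\cal B}\,\varphi_{3,2}&=\frac{e^{2\pi\Delta}}{\sqrt\pi}\,\frac{\prod_{j\ {\rm odd}}(1\pm q_j)}{\prod_{j\ {\rm even}}(1-q_j)},\label{openNS}\\
a^{-1/8}{\cal B}\,\varphi_4&=\sqrt{\frac2\pi}\ \prod_{j\ {\rm even}}\frac{1+q_j}{1-q_j}.\label{openR}
\end{align}
The directions $I>p$ follow by setting $u=v=\infty$ and multiplying by $\sqrt\ell$. They have $\omega_j=j\omega_0$ and $\Delta=\omega_0/8$, where $\omega_0=\pi/2\ell$. For finite couplings $\omega_1<\omega_0$.

Eq.~(\ref{openR}) shows that the R ground state has exactly zero energy, so there is no tachyon in that sector. In the difference of the NS and $(-1)^F$NS sectors the lowest state has one fermion. Its energy is
\begin{equation}
E=\omega_{min}-\sum_{I=1}^p\Delta_I-\frac{8-p}8\,\omega_0,\qquad \omega_{min}=\min_{I\le p}\omega_1^I .
\end{equation}

The sign of $E$ follows from our inequality. Take first $p=4$ with the same $u,v$ in all four directions, so that $E=\omega_1-4\Delta-\omega_0/2$. The rescaling $(\ell,u,v)\to(\ell/\lambda,\lambda u,\lambda v)$ multiplies all frequencies and $\Delta$ by $\lambda$. For large $\lambda$, ${\cal I}$ is a positive factor times
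\begin{equation}
8\,e^{-2\pi\lambda E}\,(1+o(1))-16\,(1+o(1)).
\end{equation}
By (\ref{strict}) this is positive, which is possible only if $E<0$. We conclude that $\Delta>\omega_1/4-\omega_0/8$ for all finite $u,v$ and $\ell$. Applying this to each direction of a general linear profile gives
\begin{equation}
E<\Big(1-\frac p4\Big)(\omega_{min}-\omega_0)\le0\qquad\quad(p\le4).
\end{equation}
The open string spectrum contains a tachyon at all finite couplings, whatever lengths are assigned to the boundaries.

For $p=1$ on the flat annulus we can give the precise growth of the integrand. Put $\ell=\pi/t$ and let $t\to\infty$ at fixed $u$. Then $\omega_1\to u$, while $\omega_2\to\infty$ and $\omega_j>(j-2)\omega_0$. Using Eq.~(\ref{Deltaexp}) of Appendix C for $\Delta$ we find
\begin{equation}
\label{growth}
{\cal I}=\frac2{\sqrt\pi}\,16^u e^{-\pi u}\,t^{-7/2}\,e^{\pi t-\sqrt{2\pi ut}}\,(1+o(1)).
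\end{equation}
This replaces the growth $e^{\pi t-\pi ut/3}$ found in \cite{NY}, and there is no threshold at $u=3$. In \cite{NY} the logarithm of the partition function was expanded in $u/n$, and the singular part was read off from the linear term. However, the higher terms contain higher powers of $1/(1-a^{2n})$ and cannot be dropped as $a\to1$.

\section{Tachyon action at large $u$}

Let us cut off the modulus at both ends,
\begin{equation}
Z(u,\Lambda)=\int_{1/\Lambda}^{a_0}\frac{da}a\,{\cal I},\qquad a_0<1 .
\end{equation}
In the prescription of \cite{NY} this is added to the disk term $\prod_IG(u_I)$ with a positive coefficient. We have $G>1$ by the logarithmic convexity of $\Gamma$, and $Z>0$ by (\ref{strict}). So for $p\le4$ the BPS brane is the strict minimum of the corrected action among linear profiles, for any cutoffs and any boundary lengths.

We now find how fast the minimum is approached. Keep $a$ fixed and let $\delta_I=1/u_I+1/v_I$ be small. We have
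\begin{equation}
\ln G(u)=\frac1{8u}+O(u^{-3}),\qquad g_r=e^{-2r\delta}+O(r^3\delta^3).
\end{equation}
Up to $O(\delta^3)$, each $\varphi^I_\nu$ is therefore $e^{\delta_I/8}$ times its conformal value on a cylinder of length $\ell+\delta_I$. Write $k=\cos\chi$ and $k'=\sin\chi$. Let $\epsilon_I=\chi(\ell+\delta_I)-\chi(\ell)$, with $\epsilon_I=0$ for $I>p$. Then, up to $O(\delta^3)$,
\begin{equation}
\frac{\cal I}{{\cal I}_{NS}}=1-\prod_{I=1}^8\cos^{1/4}(\chi+\epsilon_I)-\prod_{I=1}^8\sin^{1/4}(\chi+\epsilon_I)=\frac14\Big(\sum_I\epsilon_I^2-\frac18\big(\sum_I\epsilon_I\big)^2\Big).
\end{equation}
To leading order ${\cal I}_{NS}=\ell^{-p/2}\theta_3^4/(a\Pi^{12})$. The standard identities $d\chi/d\ell=\theta_2^2\theta_4^2/2$ and $\theta_2\theta_3\theta_4=2a^{1/4}\Pi^3$ now give
\begin{equation}
\label{second}
{\cal I}=\ell^{-p/2}\Big(\sum_I\delta_I^2-\frac18\big(\sum_I\delta_I\big)^2\Big)+O(\delta^3).
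\end{equation}
The correction of order $1/u$, which is present on the disk, cancels at one loop. At the next order all oscillator factors cancel. For $p=1$ on the flat annulus
\begin{equation}
\label{phase2}
Z(u,\Lambda)=\frac7{8u^2}\int_{-\ln a_0}^{\ln\Lambda}\frac{d\ell}{\sqrt\ell}\,(1+e^\ell)^2+O(u^{-3})\qquad(\Lambda\mbox{ fixed}).
\end{equation}

In the other order of limits one first removes the cutoff and subtracts the tadpole,
\begin{equation}
Z_{ren}(u)=\lim_{\Lambda\to\infty}\big(Z(u,\Lambda)-C(u)\ln\Lambda\big).
\end{equation}
We stay with $p=1$. Use $v=au$ as the integration variable and write ${\cal I}=(\ell+1/u+1/v)^{-1/2}F$. From (\ref{I}), uniformly for $a\le a_0$,
\begin{equation}
F=2G(u)G(v)\big(7+g_{1/2}+O(a^2)\big)-16\big(1+O(a^2)\big).
\end{equation}

Consider first $v\ge1$. The function $F$ vanishes when $G=g_r=1$. We also have $G(v)=1+O(1/v)$ and $|1-g_r|\le4r/v$, so $F=O(1/v)$. This region contributes at most a constant times $\int_1^{a_0u}dv\,v^{-2}\ell^{-1/2}$, which goes to zero as $u\to\infty$.

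For $v\le1$ we have $\sqrt vF=C(u)+O(\sqrt v)$, uniformly in large $u$, and $\ell\ge L\equiv\ln u$. The $O(\sqrt v)$ term contributes at most a constant times $\int_0^1dv\,v^{-1/2}(1+vL)^{-1/2}$, which again goes to zero. In the main term we put $y=vL$ and obtain
\begin{equation}
C(u)\int_{uL/\Lambda}^L\frac{dy}y\left(1+y+\frac yL\Big(\ln\frac Ly+\frac1u\Big)\right)^{-1/2}.
\end{equation}
Dropping the last term in the bracket changes the integral by $O(\ln L/L)$. Extending the upper limit to infinity changes it by $O(L^{-1/2})$. What is left equals $\ln(4\Lambda/uL)$ up to terms that vanish as $\Lambda\to\infty$. Since $C(u)=12/\sqrt\pi+O(1/u)$,
\begin{equation}
\label{phase1}
Z_{ren}(u)=-\frac{12}{\sqrt\pi}\,\ln\frac{u\ln u}4+o(1)\qquad(u\to\infty).
\end{equation}

Eqs.~(\ref{phase2}) and (\ref{phase1}) describe the two phases of \cite{NY} quantitatively. At fixed $\Lambda$ the one loop term approaches its BPS value from above as $u^{-2}$. After an FS subtraction at a fixed scale it has no limit. To obtain one, the subtraction scale must grow like $u\ln u$.

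\section{Conclusion}

We have shown that the one loop integrand of boundary superstring field theory obeys a BPS inequality in codimension $p\le4$, and that the inequality fails for $p=5$. The reason is that the fermionic partition function of a monotonic profile is a positive average over branes at real angles. The inequality is independent of the boundary metric, which has been the main ambiguity of earlier one loop calculations. For linear profiles it shows that the amplitude does not vanish, and the open string tachyon does not disappear, before the end of the flow. We have also found the behavior of the action at large $u$ for both orders of limits.

Some questions remain open. If $T'$ changes sign, as for a kink and an antikink, the weights in (\ref{mix}) are no longer positive and our proof does not apply. We have not evaluated the imaginary part of the action. By (\ref{growth}) the tachyon divergence is present for every $u$, so this calculation should be redone. It would also be interesting to know whether (\ref{mix}) has a useful extension to more loops, since the determinant formula behind it holds on any Riemann surface \cite{Fay}.

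\appendix
\section{Calculation of the weights}

We prove (\ref{mix}). Expand the determinant in minors of $M$,
\begin{equation}
\label{laplace}
\det(\partial+M)=\sum_{A,B}(-1)^{\Sigma A+\Sigma B}\,\det M_{AB}\,\det\partial_{A^cB^c}.
\end{equation}
Here $A$ and $B$ are sets of rows and columns of equal size, and $\Sigma A$, $\Sigma B$ are the sums of their labels. We call the points $x_j$, $j\in A$, and $y_l$, $l\in B$, marked. Positive powers of $N$ and $2\pi$ will be dropped.

On each boundary $\partial$ connects neighbors in the cycle $y_1,x_1,y_2,\dots,y_N,x_N$. Its minor is a sum over the ways of pairing the unmarked points with their neighbors. If a boundary has marked points, a pairing exists only when the marked $x$'s and $y$'s alternate, and it is then unique.

We may shift the labels on a boundary cyclically, with a factor $\sigma$ for each row and column that is carried past the origin. This conjugates $\partial+M$ by a signed permutation, so it leaves each term of (\ref{laplace}) unchanged. It maps $\partial$ to itself. Since $S(x+\pi)=\sigma S(x)$, its effect on $M$ is to move the points that are carried around by $\pi$. We can therefore assume that the first marked point on each boundary is a $y$. Denoting the marked points by capital letters, their real parts obey
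\begin{equation}
\label{order}
Y_1<X_1<Y_2<\dots<Y_m<X_m<Y_1+\pi .
\end{equation}
Outside the intervals $(Y_i,X_i)$ the pairs correspond to the positive entries $\partial_{jj}$. Inside an interval from $y_l$ to $x_j$ there are $j-l$ pairs, each with a negative entry. The pairing preserves the order of rows and columns. These signs therefore cancel the factor $(-1)^{\Sigma A+\Sigma B}$ exactly. A boundary without marked points contributes $\det\partial=1-\sigma$.

The minor of $M$ is a non-negative product of $h$'s times a minor of $S$. For $m$ pairs of points the latter is given by the formula of Frobenius \cite{Frobenius,Fay},
\begin{equation}
\label{frob}
\vartheta(0)\det S(X_j-Y_l)=(\theta_1')^m\,\vartheta(z)\,\frac{\prod_{j<l}\theta_1(X_j-X_l)\,\theta_1(Y_l-Y_j)}{\prod_{j,l}\theta_1(X_j-Y_l)},\qquad z=\sum_j(X_j-Y_j).
\end{equation}
We apply it to the marked points of both boundaries together. Each boundary carries as many $X$'s as $Y$'s. Hence $z=z_1+z_2$ is real, and $0\le z_b<\pi$ by (\ref{order}). The factor multiplying $\vartheta(z)$ does not depend on $\vartheta$, and we must show that it is positive.

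If both points lie on the same boundary, the argument of $\theta_1$ lies in $(-\pi,\pi)$, where $\theta_1$ has the sign of its argument. By (\ref{order}), a boundary with $m_b$ pairs gives $m_b(m_b-1)/2$ negative factors in the numerator and the same number in the denominator. The other factors come in groups, one for each pair $X,Y$ on the first boundary and each pair $X'+i\ell/2$, $Y'+i\ell/2$ on the second. Using $\theta_1(x+i\ell/2)=ia^{-1/4}e^{-ix}\theta_4(x)$ we see that the phases cancel within each group, leaving
\begin{equation}
\frac{\theta_4(X'-X)\,\theta_4(Y'-Y)}{\theta_4(Y'-X)\,\theta_4(X'-Y)}>0 .
\end{equation}

Finally, $\vartheta(z+\pi)=-\sigma\vartheta(z)$, so that $(1-\sigma)\vartheta(z)=\vartheta(z)+\vartheta(z+\pi)$. A boundary without marked points thus counts as two configurations, with $z_b=0$ and $z_b=\pi$ and with equal positive weights. We have written $D[\vartheta]$ as a finite sum of terms $w\,\vartheta(z)$, where $w\ge0$ and $z\in[0,2\pi]$ are independent of $\vartheta$. The terms without marked points ensure that $W=\sum w>0$. This proves (\ref{mix}).

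\section{Continuum limit for the linear profile}

Let $h=\sqrt u$ on the first boundary and $h=\sqrt v$ on the second. Let $r\in\mathbb Z+\frac12$ for $\vartheta(x)=\theta_3(x+\zeta)$. For $\vartheta=\theta_2$ let $r\in\mathbb Z$ and $\zeta=0$. The kernel has a pole of residue one at the origin and obeys $S(x+i\ell)=-e^{-2i\zeta}S(x)$. These two facts fix its Fourier series in the strips $0<\pm{\rm Im}\,x<\ell$:
\begin{equation}
S(x)=-i\sum_r(t_r\pm1)\,e^{2irx},\qquad t_r=\frac{1-\lambda_r}{1+\lambda_r},\qquad\lambda_r=e^{2i\zeta}a^{2r}.
\end{equation}

Each block of $\partial+M$ maps the vector $e^{2iry_l}$ to a multiple of $e^{2irx_j}$, where we use the real parts of the points and take $-N/2<r\le N/2$. For $\partial$ the multiple is $-i\hat r$, with $\hat r=(N/\pi)\sin(\pi r/N)$.

In the diagonal blocks we split $S$ into a singular part $S_0$ and a remainder. Here $S_0=1/\sin x$ for half integer $r$ and $S_0=\cot x$ for integer $r$. The singular part is summed exactly,
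\begin{equation}
\frac1N\sum_{l=1}^NS_0(y_l)\,e^{-2iry_l}=-i\,{\rm sgn}\,r .
\end{equation}
Indeed, the cosine part cancels under $y\to\pi-y$, and $S_0(y)\sin2ry$ is a trigonometric polynomial in $2y$ of degree less than $N$ with mean ${\rm sgn}\,r$. The remainder has Fourier coefficients $-i(t_r-{\rm sgn}\,r)$, and the off diagonal blocks have coefficients $-i(t_r\pm1)a^{\pm r}$. All of these are $O(a^{|r|})$, so the lattice sums reproduce them up to $O(a^{N/2})$.

The mode $r$ thus contributes a $2\times2$ determinant whose absolute value is
\begin{equation}
\big|(\hat r+ut_r)(\hat r+vt_r)+uv(1-t_r^2)\big|=(|\hat r|+u)(|\hat r|+v)\,\frac{|1+\lambda_{|r|}\,g_{|\hat r|}|}{|1+\lambda_{|r|}|}.
\end{equation}
The relative error is $O(a^{N/2})$ for each of the $N$ modes, and it disappears in the limit. The denominators cancel against the product formula for $\vartheta(0)$. With $E_N(u)=\prod_r(|\hat r|+u)$ we obtain
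\begin{equation}
\label{Dlim}
\frac{|D[\vartheta]|}{\Pi\,E_N(u)E_N(v)}\ \longrightarrow\
\begin{cases}
\prod_s|1+e^{2i\zeta}a^{2s}g_s|^2, & \vartheta(x)=\theta_3(x+\zeta),\\[2pt]
2a^{1/4}\prod_n(1+a^{2n}g_n)^2, & \vartheta=\theta_2 .
\end{cases}
\end{equation}

It remains to compare $E_N$ for half integer and integer $r$. With $f(r)=\ln(u+\hat r)$, the logarithm of their ratio is
\begin{equation}
\sum_{s<N/2}\big(2f(s)-f(s-\tfrac12)-f(s+\tfrac12)\big).
\end{equation}
For $0\le r\le N/2$ we have $|f''(r)|\le\pi^2/N^2+(u+2r/\pi)^{-2}$. The terms are therefore bounded by a constant times $s^{-2}$, uniformly in $N$, and the ratio tends to
\begin{equation}
\prod_s\frac{(u+s)^2}{(u+s-\frac12)(u+s+\frac12)}=G(u)^2 .
\end{equation}
Together with (\ref{Dlim}) this proves (\ref{limit}).

The measures in (\ref{mix}) are probability measures on a compact interval, so a subsequence converges weakly to a measure $\mu$. Eq.~(\ref{P}) holds for this $\mu$. Let $m_Q=\int e^{2iQz}d\mu(z)$ for integer $Q$. Eqs.~(\ref{mix}) and (\ref{Dlim}) give
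\begin{equation}
\sum_Qa^{Q^2}m_Q\,\xi^Q={\rm const}\cdot\prod_s(1+\xi a^{2s}g_s)(1+\xi^{-1}a^{2s}g_s)
\end{equation}
for $\xi=e^{2i\zeta}$, and by analyticity for all $\xi\ne0$. Cauchy's estimate on the circle $|\xi|=a^{-2Q}$ yields, for $Q>0$,
\begin{equation}
|m_Q|\le{\rm const}\cdot\prod_{s<Q}\big(|g_s|+a^{2Q-2s}\big)\le{\rm const}\cdot\exp\Big(-\sum_{s<Q}(1-|g_s|)\Big).
\end{equation}
For large $s$ we have $1-|g_s|\sim2(u+v)/s$, so $m_Q\to0$. By Wiener's theorem, a measure whose Fourier coefficients tend to zero has no atoms.

\section{Open string channel}

The function $R(r)=a^{2r}g_r$ satisfies $|R|<1$ for ${\rm Re}\,r>0$, and $R(i\omega)=e^{-2i\Phi(\omega)}$. We use the Abel-Plana formulas
\begin{align}
\sum_sf(s)&=\int_0^\infty f(r)\,dr+2\int_0^\infty\frac{{\rm Im}f(i\omega)}{e^{2\pi\omega}+1}\,d\omega,\\
\frac{f(0)}2+\sum_nf(n)&=\int_0^\infty f(r)\,dr-2\int_0^\infty\frac{{\rm Im}f(i\omega)}{e^{2\pi\omega}-1}\,d\omega
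\end{align}
for $f=\ln(1\pm R)$. These functions are analytic in the right half plane and decay exponentially with ${\rm Re}\,r$. Their singularities on the imaginary axis are logarithmic, so small indentations of the contour do not contribute. The second formula also requires $f$ to be regular at the origin. On the imaginary axis
\begin{equation}
{\rm Im}\ln(1+R)=-\Phi+\pi N_{odd},\qquad {\rm Im}\ln(1-R)=\frac\pi2-\Phi+\pi N_{even},
\end{equation}
where $N_{odd}(\omega)$ and $N_{even}(\omega)$ count the frequencies $\omega_j<\omega$ with $j$ odd and even. Define
\begin{equation}
I_\pm=\int_0^\infty\ln(1\pm R)\,dr,\qquad J_\pm=2\int_0^\infty\frac{\Phi(\omega)\,d\omega}{e^{2\pi\omega}\pm1}.
\end{equation}
Then
\begin{align}
\sum_s\ln(1+R(s))&=I_+-J_++\sum_{j\ {\rm odd}}\ln(1+q_j),\\
\tfrac12\ln2+\sum_n\ln(1+R(n))&=I_++J_-+\sum_{j\ {\rm odd}}\ln(1-q_j),\\
\sum_s\ln(1-R(s))&=I_--J_++\tfrac12\ln2+\sum_{j\ {\rm even}}\ln(1+q_j),\\
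\tfrac12\ln\frac{\Phi'(0)}\pi+\sum_n\ln(1-R(n))&=I_-+J_-+\sum_{j\ {\rm even}}\ln(1-q_j).
\end{align}
For $u=v=\infty$ the last line is the modular transformation of the Dedekind function. In general it follows from this case by using $f=\ln[(1-R)/(1-a^{2r})]$, which is regular at the origin with $f(0)=\ln(\Phi'(0)/\ell)$. Binet's integral for $\ln\Gamma$ and the duplication formula give
\begin{equation}
J_++J_-=2\int_0^\infty\frac{\Phi(\omega)\,d\omega}{\sinh2\pi\omega}=\frac\ell8+\ln G(u)G(v).
\end{equation}
We also have $\Phi'(0)=\ell+1/u+1/v$ and $I_+-I_-=2\pi\Delta$. Combining these relations gives (\ref{openNS}) and (\ref{openR}).

Finally we expand $\Delta$ for small $\ell$, with $u$ and $v$ in a compact subset of $(0,\infty)$. Put
\begin{equation}
y=r\ell,\qquad w=\frac{r(u+v)}{r^2+uv},\qquad \kappa=\coth y-\frac1y .
\end{equation}
Then
\begin{equation}
\frac{1+R}{1-R}=\coth y\cdot\frac1{1+w/y}\cdot\frac{1+w\tanh y}{1+w\kappa/(1+w/y)} .
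\end{equation}
The logarithms of the first two factors integrate to $\pi^2/8\ell$ and $-\pi\big(\sqrt{uv+(u+v)/\ell}-\sqrt{uv}\big)$. In the third we change variables to $y$. Since $w\le(u+v)\ell/y$, the integrand is bounded by a constant for $y\le1$ and by a constant times $y^{-2}$ for $y\ge1$. By dominated convergence this integral equals, up to $o(1)$,
\begin{equation}
(u+v)\int_0^\infty\frac{dy}y\Big(\frac1y-\frac2{\sinh2y}\Big)=2(u+v)\ln2 .
\end{equation}
Therefore
\begin{equation}
\label{Deltaexp}
2\pi\Delta=\frac{\pi^2}{8\ell}-\pi\sqrt{\frac{u+v}\ell}+\pi\sqrt{uv}+2(u+v)\ln2+o(1).
\end{equation}

\end{document}
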